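\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[A direct construction of crepant sdlt models]{A direct construction of crepant semi-divisorial log terminal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hashizume's theorem on crepant sdlt models of slc pairs. It uses one klt canonical model for each irreducible component and one pushout.
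\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\mathbb{C}$. This note concerns the following non-normal counterpart of dlt pairs.

\begin{defn}[Semi-divisorial log terminal pair, {\cite[Definition 5.19]{kollar-book}}]\label{defn--sdlt}
An slc pair $(X,\Delta)$ is \emph{sdlt} if it is snc on some open subset $X^{\circ}$ such that $a(P,X,\Delta)>-1$ whenever the center of $P$ on $X$ lies in $X\setminus X^{\circ}$.
\end{defn}

Our purpose is to give a simpler proof of the following theorem of Hashizume.

\begin{thm}[Crepant sdlt model, {\cite[Theorem 1.2]{hashizume}}]\label{thm--main}
Let $(X,\Delta)$ be a quasi-projective slc pair, where $\Delta$ is an $\R$-divisor. Assume that the irreducible components of $X$ are normal in codimension one. Then there exist an sdlt pair $(Y,\Gamma)$ and a projective birational morphism $f\colon Y\to X$ such that
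\begin{enumerate}[label=(\roman*)]
\item\label{main-1} $f$ is an isomorphism over a dense open subset $U\subset X$, the codimension one singular points of $X$ lie in $U$, and those of $Y$ lie in $f^{-1}(U)$,
\item\label{main-2} $K_Y+\Gamma=f^*(K_X+\Delta)$, and
\item\label{main-3} $K_Y$ is $\Q$-Cartier and $(Y,0)$ is semi-terminal.
\end{enumerate}
Moreover, each irreducible component $Y_j$ of $Y$ is normal, and the pair $(Y_j,\Gamma_j)$ given by $K_{Y_j}+\Gamma_j=(K_Y+\Gamma)|_{Y_j}$ is dlt.
\end{thm}

\begin{rem}
In \cite{hashizume} the boundary $\Delta$ is a $\Q$-divisor. In that case $\Gamma$ is a $\Q$-divisor by \ref{main-2}. Real coefficients require no extra argument here.
\end{rem}

The proof in \cite{hashizume}, which follows a strategy of Fujita \cite[Section 4]{fujita}, runs an MMP on a reducible resolution of $X$. Each step needs the cone and contraction theorem for slc pairs \cite{fujino}, Birkar's theorem on lc flips \cite{birkar}, and Koll\'ar's gluing theory as applied in \cite{ambro-kollar}. One must then prove that the steps preserve the sdlt property and that they terminate. Landi \cite{landi} has recently constructed MMP steps for slc pairs without Koll\'ar's gluing theory. He deduces them from a finite generation theorem for sdlt pairs, whose proof uses induction on the dimension and theorems of Hacon--Xu and Fujino--Gongyo.

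We use none of these results. Take a semi-log resolution $W\to X$, and let $W^{\circ}$ be the complement of the divisors on $W$ with positive discrepancy. This open set has all the required properties except that it need not be proper over $X$. Every divisor centered outside $W^{\circ}$ has positive discrepancy. It is therefore enough to compactify $W^{\circ}$ over $X$, without adding a divisor, in such a way that the canonical divisor stays $\Q$-Cartier. We compactify each component by a single canonical model. The conductors of these models are normal and match in disjoint pairs, so an ordinary pushout joins them. Besides textbook facts, the inputs are resolution of singularities (Theorem \ref{thm--resolution}), canonical models of normal klt pairs (Theorem \ref{thm--bchm}), and the existence of pushouts (Theorem \ref{thm--ferrand}).

Several of the devices come from earlier work. Divisors of positive discrepancy are contracted as in \cite[Corollary 1.4.3]{bchm} and in Hacon's construction of dlt blow-ups \cite[Theorem 3.1]{kollar-kovacs}. Odaka--Xu \cite{odaka-xu} and Fujita \cite[Section 3]{fujita} glue canonical models after identifying their conductors by a uniqueness property. The uniqueness we use is the standard one for polarized varieties, cf.~\cite{matsusaka-mumford}. A small ample perturbation also appears in \cite{landi}, and a pushout along the conductor in \cite{kollar-semi}. Making several divisors $\Q$-Cartier at once by means of irrational coefficients is an idea found in \cite{kollar-relative}.

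Section \ref{sec2} fixes the terminology. Section \ref{sec3} contains two lemmas on compactifications, and Section \ref{sec4} derives Theorem \ref{thm--main} from them.

\section{Definitions}\label{sec2}

Schemes are separated and of finite type over $\mathbb{C}$ unless stated otherwise. For singularities of normal pairs we follow \cite{kollar-mori}.

\begin{defn}[Big open subset]
An open subset of a scheme is \emph{big} if it contains every point of codimension at most one.
\end{defn}

A Weil divisor is determined by its restriction to a big open subset. On an $S_2$ scheme, sections and isomorphisms of line bundles extend uniquely from a big open subset.

\begin{defn}[Demi-normal scheme, slc pair, {\cite[Chapter 5]{kollar-book}}]
A reduced equidimensional $S_2$ scheme $X$ is \emph{demi-normal} if its codimension one points are regular points or nodes. Divisors on $X$, including $K_X$, are always chosen so that their supports contain none of these nodes.

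Let $\Delta\geq0$ be an $\R$-divisor such that $K_X+\Delta$ is $\R$-Cartier, and let $K_{X^{\nu}}+\Delta^{\nu}$ be the pullback of $K_X+\Delta$ to the normalization $X^{\nu}$. Thus $\Delta^{\nu}$ includes the conductor. For a prime divisor $P$ over $X^{\nu}$ we set $a(P,X,\Delta)=a(P,X^{\nu},\Delta^{\nu})$. The pair $(X,\Delta)$ is \emph{slc} if all these discrepancies are at least $-1$.
\end{defn}

\begin{defn}[Simple normal crossing pair, {\cite[Definition 1.10]{kollar-book}}]\label{defn--snc}
A pair $(W,\Xi)$ is \emph{snc} if, Zariski locally, $W$ embeds in a smooth variety so that
\[
W=(x_1\cdots x_p=0),\qquad \Xi=\textstyle\sum_i\alpha_i\,(y_i=0)|_W\quad(\alpha_i\in\R)
\]
for local coordinates $x_1,\dots,x_p,y_1,\dots,y_r$. We call it \emph{double snc} if one can always take $p\leq2$. A scheme $W$ is double snc if $(W,0)$ is.
\end{defn}

\begin{defn}[Semi-terminal pair, {\cite[Definition 2.3 (2)]{fujita}}]\label{defn--semiterminal}
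An slc pair $(X,\Delta)$ is \emph{semi-terminal} if each exceptional prime divisor $P$ over $X^{\nu}$ satisfies $a(P,X,\Delta)\geq0$, with strict inequality unless its center on $X^{\nu}$ has codimension two and lies in $\lfloor\Delta^{\nu}\rfloor$.
\end{defn}

\section{Compactifications without new divisors}\label{sec3}

We begin with normal varieties, for which we need the following theorem.

\begin{thm}[{\cite[Theorem 1.2]{bchm}}]\label{thm--bchm}
Let $V\to X$ be a projective morphism of normal quasi-projective varieties, and let $\Theta$ be an $\R$-divisor such that $(V,\Theta)$ is klt and $L=K_V+\Theta$ is big over $X$. Then $(V,\Theta)$ has a log canonical model over $X$. That is, there are a normal variety $Z$, projective over $X$, and a birational map $\psi\colon V\dashrightarrow Z$ over $X$ such that $\psi^{-1}$ contracts no divisor, $\psi_*L$ is $\R$-Cartier and ample over $X$, and
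\[
p^*L\geq q^*\psi_*L,
\]
where $p$ and $q$ are the projections from the normalized graph of $\psi$ to $V$ and $Z$.
\end{thm}

Bigness is automatic when $V\to X$ is birational. The conclusion also holds, with the same $\psi$, for every $L\sim_{\R,X}K_V+\Theta$.

We also use the negativity lemma (\cite[Lemma 3.39]{kollar-mori}, \cite[Lemma 3.6.2]{bchm}). It says that if $h$ is a projective birational morphism of normal varieties, and $M$ is an $\R$-Cartier divisor with $-M$ $h$-nef and $h_*M\geq0$, then $M\geq0$.

\begin{lem}\label{lem--normal}
Let $(X,\Delta)$ be a quasi-projective lc pair and $g\colon V\to X$ a projective birational morphism from a smooth variety. Write
\[
K_V+B-E=g^*(K_X+\Delta),
\]
where $B,E\geq0$ have no common component, and assume that $B+E$ has snc support. Put $V^{\circ}=V\setminus\Supp E$. Let $A$ be an $\R$-divisor on $V$ that is ample over $X$. Then the $X$-scheme $V^{\circ}$ is a big open subset of a normal variety $Z$, projective over $X$, such that
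\begin{enumerate}[label=(\arabic*)]
\item\label{normal-1} the closure of $A|_{V^{\circ}}$ in $Z$ is $\R$-Cartier and ample over $X$, and
\item\label{normal-2} $a(P,X,\Delta)>0$ for every prime divisor $P$ over $Z$ with center in $Z\setminus V^{\circ}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an effective Cartier divisor $G$ on $X$ containing $g(\Supp A)$. After replacing $G$ by a multiple, we have $F:=g^*G-A\geq0$. Fix $\epsilon>0$ so small that every component of $E$ has a strictly larger coefficient in $E$ than in $\epsilon F$.

For small $\delta>0$ the divisor $\epsilon A+\delta B$ is ample over $X$. By Bertini's theorem there is an effective $A'\sim_{\R,X}\epsilon A+\delta B$ such that $(V,(1-\delta)B+A')$ is klt. Apply Theorem \ref{thm--bchm} to
\[
L:=E+\epsilon A\sim_{\R,X}K_V+(1-\delta)B+A'.
\]
We obtain $\psi\colon V\dashrightarrow Z$, $p$, $q$, and a structure morphism $h\colon Z\to X$. A subscript $Z$ will denote the pushforward by $\psi$.

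The divisor $\epsilon F_Z-E_Z=\epsilon h^*G-L_Z$ is anti-ample over $X$. Its pushforward to $X$ is effective, because $\Delta\geq 0$ forces $E$ to be $g$-exceptional. The negativity lemma gives $\epsilon F_Z\geq E_Z$, so $E_Z=0$ by the choice of $\epsilon$. In particular, $A_Z=\epsilon^{-1}L_Z$ is $\R$-Cartier and ample over $X$.

Next we show that $\psi$ is an open immersion on $V^{\circ}$. Put $M=q^*A_Z-p^*A$. No curve is contracted by both $p$ and $q$. Hence $M$ is positive on the curves contracted by $p$ and negative on the curves contracted by $q$. Since $q_*M=0$, the negativity lemma and the inequality $p^*L\geq q^*L_Z$ give
\[
0\leq\epsilon M\leq p^*E.
\]
A curve contracted by $p$ meets $\Supp M$, so its image is a point of $\Supp E$. A curve contracted by $q$ is contained in $\Supp M$. In both cases the curve is disjoint from $p^{-1}(V^{\circ})$. By Zariski's main theorem, $p$ is an isomorphism over $V^{\circ}$ and $q$ is an open immersion on $p^{-1}(V^{\circ})$. Thus $V^{\circ}\subset Z$.

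Every prime divisor on $Z$ is the transform of a prime divisor on $V$, which is not a component of $E$ because $E_Z=0$. So $V^{\circ}$ is big in $Z$, and \ref{normal-1} follows.

Finally, let $P$ be as in \ref{normal-2}. Its center on $V$ is also disjoint from $V^{\circ}$, so it lies in the reduced Cartier divisor $E'=\Supp E$. As $(V,B+E')$ is lc, we get
\[
a(P,X,\Delta)=a(P,V,B+E')+\mult_PE'+\mult_PE\geq\mult_PE>0.\qedhere
\]
\end{proof}

We now glue such compactifications.

\begin{thm}[{\cite[Th\'eor\`eme 5.4]{ferrand}}]\label{thm--ferrand}
Let $Z$ and $T$ be quasi-projective schemes, $D\subset Z$ a closed subscheme, and $D\to T$ a finite morphism. Then the pushout of ringed spaces $Y=Z\amalg_DT$ is a scheme (not asserted to be separated or of finite type). The morphism $T\to Y$ is a closed immersion, and $Z\to Y$ is finite and restricts to an isomorphism $Z\setminus D\to Y\setminus T$.
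\end{thm}

\begin{lem}\label{lem--glue}
Let $X$ be a quasi-projective scheme and $W^{\circ}$ an equidimensional double snc scheme with a morphism to $X$. Suppose that its normalization $V^{\circ}$ is, as an $X$-scheme, a big open subset of a normal scheme $Z$ that is projective over $X$. Let $D\subset Z$ be the closure of the conductor of $V^{\circ}\to W^{\circ}$. Assume that
\begin{enumerate}[label=(\alph*)]
\item\label{glue-a} $D$ is normal and $D\cap V^{\circ}$ is big in $D$, and
\item\label{glue-b} there is a line bundle $\cL$ on $W^{\circ}$ whose pullback to $V^{\circ}$ extends to a line bundle on $Z$ that is ample over $X$.
\end{enumerate}
Then the $X$-scheme $W^{\circ}$ is a big open subset of a demi-normal scheme $Y$, projective over $X$, whose irreducible components are normal and whose normalization is $Z$. Moreover, a line bundle on $W^{\circ}$ extends to a line bundle on $Y$ if its pullback to $V^{\circ}$ extends to a line bundle on $Z$.
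\end{lem}

\begin{proof}
Let $W_i^{\circ}$ be the irreducible components of $W^{\circ}$. Then $V^{\circ}=\coprod_iW_i^{\circ}$ and $S:=\Sing W^{\circ}=\coprod_{i<j}(W_i^{\circ}\cap W_j^{\circ})$. Including $W_i^{\circ}\cap W_j^{\circ}$ in $W_i^{\circ}$ or in $W_j^{\circ}$ defines two closed immersions $\iota_+,\iota_-\colon S\to V^{\circ}$. The conductor is the disjoint union of their images, and $W^{\circ}$ is the pushout that identifies these images.

Since $D$ is normal, it is the disjoint union of the closures $D_{\pm}$ of $\iota_{\pm}(S)$. Each $D_{\pm}$ is normal and projective over $X$, contains $S$ as a big open subset, and carries a relatively ample extension of $\cL|_S$. Writing $\pi\colon S\to X$ for the structure morphism, we see that both are isomorphic to
\[
T:=\Proj_X\bigoplus_{m\geq0}\pi_*(\cL^{\otimes m}|_S),
\]
compatibly with the inclusions of $S$. So $\iota_{\pm}$ extend to isomorphisms $\iota_{\pm}\colon T\to D_{\pm}$ over $X$.

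Apply Theorem \ref{thm--ferrand} to $D=T\amalg T\to T$. We get a finite surjection $\nu\colon Z\to Y$ over $X$ and an exact sequence
\begin{equation}\label{eq--pushout}
0\longrightarrow\cO_Y\longrightarrow\nu_*\cO_Z\xrightarrow{\ \iota_+^*-\iota_-^*\ }\cO_T\longrightarrow0.
\end{equation}
Thus $Y$ is reduced and equidimensional, and it is of finite type by the Artin--Tate lemma. It is separated and proper over $X$, because $Z$ is and $\nu$ is finite and surjective. Since $\iota_+^{-1}(V^{\circ})=S=\iota_-^{-1}(V^{\circ})$, the image of $V^{\circ}$ is a big open subset of $Y$ isomorphic to $W^{\circ}$. At a point of $Y$ of codimension at least two, $\nu_*\cO_Z$ has depth at least two and $\cO_T$ has depth at least one. So $Y$ is $S_2$ by \eqref{eq--pushout}, and hence it is demi-normal with normalization $Z$.

For $y\in T$, the points $z_{\pm}=\iota_{\pm}(y)$ lie on different connected components of $Z$, since this holds on the dense subset $S$. Therefore
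\[
\cO_{Y,y}=\cO_{Z,z_+}\times_{\cO_{T,y}}\cO_{Z,z_-}.
\]
This ring surjects onto both factors, so $\nu$ embeds each component of $Z$ in $Y$. Thus the components of $Y$ are normal.

Let $\cM$ be a line bundle on $W^{\circ}$ whose pullback extends to a line bundle $\cM_Z$ on $Z$. By \ref{glue-a}, the natural isomorphism $\iota_+^*\cM_Z\simeq\iota_-^*\cM_Z$ on $S$ extends to $T$. Let $\cM_Y\subset\nu_*\cM_Z$ consist of the sections whose two restrictions to $T$ agree. A generator of $\iota_{\pm}^*\cM_Z$ at $y\in T$ lifts to generators of $\cM_Z$ at $z_+$ and at $z_-$, and these identify $\cM_Y$ with $\cO_Y$ near $y$. So $\cM_Y$ is a line bundle extending $\cM$, and $\nu^*\cM_Y\simeq\cM_Z$.

Taking $\cM=\cL$, we obtain a line bundle on $Y$ whose pullback by the finite surjection $\nu$ is ample over $X$. It is then itself ample over $X$, so $Y$ is projective over $X$.
\end{proof}

\section{Proof of main result}\label{sec4}

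We use resolution of singularities in the following form.

\begin{thm}[{\cite[Corollary 10.55]{kollar-book}, \cite[Corollary 17]{kollar-semi}}]\label{thm--resolution}
Let $X$ be a reduced scheme and $\Sigma$ a reduced Weil divisor on $X$. Let $U\subset X$ be a double snc open subset such that $\Sigma|_U$ is smooth and disjoint from $\Sing U$. Then there is a projective birational morphism $\phi\colon W\to X$ such that $\phi$ is an isomorphism over $U$, the pair $(W,\phi_*^{-1}\Sigma+\Ex(\phi))$ is double snc, and $\Sing W$ maps birationally onto the closure of $\Sing U$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm--main}]
\emph{Step 1: the open model.}
The components of $X$ are normal in codimension one, so some big open subset $U\subset X$ satisfies the hypothesis of Theorem \ref{thm--resolution} for $\Sigma=\Supp\Delta$. Let $\phi\colon W\to X$ be the resulting morphism. All generic points of $\Sing W$ lie in $\phi^{-1}(U)$. We define the canonical divisors of all models by the same rational form, and write
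\[
K_W+B-E=\phi^*(K_X+\Delta),
\]
where $B,E\geq0$ have no common component.

Since $K_W$ is Cartier, $B-E$ is $\R$-Cartier. It is supported on $\phi_*^{-1}\Sigma+\Ex(\phi)$. In the coordinates of Definition \ref{defn--snc} at a singular point of $W$, the two branches of each $(y_i=0)$ have the same coefficient in $B-E$, as one sees by restricting to $\Sing W$. So $(W,B-E)$ is double snc, and $B$ and $E$ are $\R$-Cartier. Put
\[
W^{\circ}=W\setminus\Supp E\supset\phi^{-1}(U).
\]
Let $V$ and $V^{\circ}$ be the normalizations of $W$ and $W^{\circ}$. Let $D_V\subset V$ be the conductor, and let $B_V$ and $E_V$ be the pullbacks of $B$ and $E$. Then $V$ and $D_V$ are smooth, $D_V+B_V+E_V$ has snc support, and $V^{\circ}=V\setminus\Supp E_V$. The pullback of $K_X+\Delta$ to $V$ is $K_V+(D_V+B_V)-E_V$.

\smallskip
\emph{Step 2: compactification of the components.}
Choose an ample Cartier divisor $H$ on $W$ and an \emph{irrational} number $t>0$ so small that $H+tK_W$ is ample over $X$. Apply Lemma \ref{lem--normal} to each component of $V\to(X^{\nu},\Delta^{\nu})$, taking for $A$ the pullback of $H+tK_W$. Let $Z\supset V^{\circ}$ be the disjoint union of the resulting varieties. Let $D$, $B_Z$ and $H_Z$ be the transforms on $Z$ of $D_V$, $B_V$ and the pullback of $H$. Then
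\[
H_Z+t(K_Z+D)
\]
is $\R$-Cartier and ample over $X$.

Write this divisor as a real combination of Cartier divisors, and apply to the coefficients $\Q$-linear maps $\R\to\Q$ that send $(1,t)$ to $(1,0)$ and to $(0,1)$. This shows that the integral divisors $H_Z$ and $K_Z+D$ are both $\Q$-Cartier. For a rational number $s$ close to $t$, the divisor $H_Z+s(K_Z+D)$ is still ample over $X$. Hence condition \ref{glue-b} of Lemma \ref{lem--glue} holds for $\cL=\cO_{W^{\circ}}(m(H+sK_W))$ with $m>0$ sufficiently divisible.

\smallskip
\emph{Step 3: the conductor.}
Let $P$ be an exceptional prime divisor over $Z$, with center $C$ of codimension $c\geq2$. We claim that
\begin{equation}\label{eq--key}
\begin{gathered}
a(P,Z,D)\geq0,\text{ and equality implies}\\
c=2,\quad C\subset D,\quad\text{and}\quad C\cap V^{\circ}\neq\emptyset.
\end{gathered}
\end{equation}
The pullback of $K_X+\Delta$ to $Z$ is $K_Z+D+B_Z$, since this holds on $V^{\circ}$. If $C\cap V^{\circ}=\emptyset$, then $B_Z\geq0$ and Lemma \ref{lem--normal} \ref{normal-2} give
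\[
a(P,Z,D)\geq a(P,X,\Delta)>0.
\]
Otherwise $Z$ and $D$ are smooth near the generic point of $C$. Choose regular parameters $u_1,\dots,u_c$ there, with $D=(u_1=0)$ if $C\subset D$. The pair $(Z,(u_1\cdots u_c=0))$ is lc at this point, and $\mult_Pu_i\geq1$ for all $i$. So $a(P,Z,D)\geq c-2$ if $C\subset D$, and $a(P,Z,D)\geq c-1$ if not. This proves \eqref{eq--key}.

In particular $(Z,D)$ is plt, so $D$ is normal by \cite[Proposition 5.51]{kollar-mori}. Let $\eta$ be a codimension one point of $D$. There is a divisor $P$ with center $\overline{\{\eta\}}$ and $a(P,Z,D)\leq0$. Indeed, if the two-dimensional ring $\cO_{Z,\eta}$ is regular, then blowing up $\eta$ gives the discrepancy $1-\mult_{\eta}D\leq0$. If it is not regular, take the minimal resolution of $\Spec\cO_{Z,\eta}$. Its canonical divisor and the strict transform of $D$ are relatively nef, so by negativity all its exceptional curves have discrepancy at most zero. Now \eqref{eq--key} shows that $\eta\in V^{\circ}$. Thus condition \ref{glue-a} of Lemma \ref{lem--glue} holds.

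\smallskip
\emph{Step 4: conclusion.}
Lemma \ref{lem--glue} gives a demi-normal scheme $Y$ containing $W^{\circ}$ as a big open subset, and a projective birational morphism $f\colon Y\to X$ extending $\phi|_{W^{\circ}}$. Let $\Gamma\geq0$ be the closure of $B|_{W^{\circ}}$.

The dense open subset $\phi^{-1}(U)$ of $f^{-1}(U)$ is proper over $U$, so the two are equal and $f$ is an isomorphism over $U$. A codimension one singular point of $Y$ lies in $W^{\circ}$. It is therefore a generic point of $\Sing W$, and lies over $U$. As $U$ is big in $X$, we obtain \ref{main-1}.

The equality \ref{main-2} holds on $W^{\circ}$, hence on $Y$. So $(Y,\Gamma)$ has the same discrepancies as $(X,\Delta)$, and it is slc. It is snc on $W^{\circ}$, and all divisors centered in $Y\setminus W^{\circ}$ have positive discrepancy by Lemma \ref{lem--normal} \ref{normal-2}. Hence $(Y,\Gamma)$ is sdlt. The components $Y_j$ are normal by Lemma \ref{lem--glue}, and the same two facts show that each $(Y_j,\Gamma_j)$ is dlt.

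Finally, take $n>0$ such that $n(K_Z+D)$ is Cartier. By Lemma \ref{lem--glue}, $\cO_{W^{\circ}}(nK_W)$ extends to a line bundle on $Y$. Since $Y$ is $S_2$ and $W^{\circ}$ is big, this line bundle is $\cO_Y(nK_Y)$. So $K_Y$ is $\Q$-Cartier, and its pullback to $Z$ is $K_Z+D$. By \eqref{eq--key}, the pair $(Y,0)$ is semi-terminal. This proves \ref{main-3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ambro-kollar}
F.~Ambro and J.~Koll\'ar, \emph{Minimal models of semi-log-canonical pairs}, in: Moduli of K-stable varieties, Springer INdAM Ser. \textbf{31}, Springer, 2019, 1--13.

\bibitem{birkar}
C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem{bchm}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

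\bibitem{ferrand}
D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem{fujino}
O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. \textbf{1} (2014), 194--228.

\bibitem{fujita}
K.~Fujita, \emph{Semi-terminal modifications of demi-normal pairs}, Int. Math. Res. Not. IMRN (2015), no.~24, 13653--13668.

\bibitem{hashizume}
K.~Hashizume, \emph{Crepant semi-divisorial log terminal model}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~18.

\bibitem{kollar-semi}
J.~Koll\'ar, \emph{Semi log resolutions}, preprint (2008), arXiv:0812.3592.

\bibitem{kollar-book}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge University Press, 2013.

\bibitem{kollar-relative}
J.~Koll\'ar, \emph{Relative MMP without $\Q$-factoriality}, Electron. Res. Arch. \textbf{29} (2021), 3193--3203.

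\bibitem{kollar-kovacs}
J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem{kollar-mori}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem{landi}
A.~Landi, \emph{Finite generation of relative log canonical algebras of semi-dlt pairs}, preprint (2026), arXiv:2609.36018.

\bibitem{matsusaka-mumford}
T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964), 668--684.

\bibitem{odaka-xu}
Y.~Odaka and C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. \textbf{19} (2012), 325--334.

\end{thebibliography}

\end{document}
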